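\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\re}{Re}

\title{Eigenforms on gravitational instantons\\ and logarithmic convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of two theorems of Acharya, Cabrera, Corbo and Lotay: on a gravitational instanton the non-zero $L^2$ eigenvalues of the Hodge Laplacian are the same in every degree, and on a multi-Taub--NUT space there are none. The analysis at infinity is reduced to a differential inequality for one function of one variable.
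\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

On a complete non-compact Riemannian manifold the Hodge Laplacian may or may not have square-integrable eigenforms. The hardest eigenvalues to exclude are usually those embedded in the continuous spectrum. For manifolds with special holonomy the question also has a physical meaning, since an $L^2$ eigenform with non-zero eigenvalue describes a massive Kaluza--Klein particle.

Acharya, Cabrera, Corbo and Lotay \cite{ACCL} recently studied this question. Their main results are two theorems in dimension four, and in this article we prove both by elementary means. The main simplification is in the treatment of embedded eigenvalues.

\subsection{Gravitational instantons}

We use the same class of manifolds as \cite{ACCL}.

\begin{dfn}
A connected oriented Riemannian 4-manifold is \emph{hyperk\"ahler} if its holonomy group lies in $\mathrm{SU}(2)$. It is a \emph{gravitational instanton} if, in addition, it is complete, non-compact and has square-integrable curvature.
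\end{dfn}

\begin{eg}
The \emph{multi-Taub--NUT} spaces, also called the ALF gravitational instantons of type $A_n$, are given explicitly by the Gibbons--Hawking ansatz \cite{GH,Minerbe}. We write down their metrics in Subsection \ref{ss:mTN}.
\end{eg}

\subsection{Results}

Write $\E^k(\lambda)$ for the space of $L^2$ $k$-forms $\alpha$ with $\Delta\alpha=\lambda\alpha$. The first theorem reduces the study of forms to that of functions.

\begin{thm}\label{thm:forms}
Let $(M^4,g)$ be a complete hyperk\"ahler manifold, for instance a gravitational instanton, and let $\lambda\in\R\setminus\{0\}$. Then
\begin{equation}\label{eq:mult}
\E^k(\lambda)\cong\E^0(\lambda)^{\oplus\binom{4}{k}}\qquad\text{for }k=0,\ldots,4.
\end{equation}
In particular, the five spaces $\E^k(\lambda)$ are either all zero or all non-zero.
\end{thm}

\begin{rmk}
For gravitational instantons, the last sentence is \cite[Theorem 1.8]{ACCL}. The proof there appeals to the classification of gravitational instantons to justify integration by parts, but completeness is enough. The mechanism behind \eqref{eq:mult} is old: Hawking and Pope \cite{HP} used parallel spinors to match the non-zero modes of different spins on a half-flat background.
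\end{rmk}

The second theorem is \cite[Theorem 1.14]{ACCL}, and most of the analysis in that paper goes into its proof. For the one-centre case, where variables separate, see \cite{JS}.

\begin{thm}\label{thm:ALF}
On a multi-Taub--NUT space, $\E^0(\lambda)=0$ for every $\lambda\in\R$.
\end{thm}

Together the two theorems give \cite[Corollary 1.15(a)]{ACCL}.

\begin{cor}
On a multi-Taub--NUT space, $\E^k(\lambda)=0$ for every $k$ and every $\lambda\neq0$.
\end{cor}

As in \cite{ACCL}, we begin the proof of Theorem \ref{thm:ALF} by taking Fourier modes along the circle fibres. This gives a magnetic Schr\"odinger equation for a section $u$ of a line bundle over a subset of $\R^3$. Non-positive energy is excluded by integration by parts, and the real task is to show that at positive energy $u$ vanishes near infinity. For this we consider
\[
N(r)=\int_{|x|=r}|u|^2 .
\]
A single identity of Rellich type shows that, for some $a>0$ and all large $r$,
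\begin{equation}\label{eq:key}
NN''-(N')^2\geq\frac{a}{r}\,N\int_r^\infty N(t)\,\dd t .
\end{equation}
A few lines of calculus show that the only non-negative integrable solution of \eqref{eq:key} is zero.

\begin{rmk}
The corresponding step in \cite[Theorem 6.13]{ACCL} adapts the argument of Avramska-Lukarska, Hundertmark and Kova\v{r}\'{\i}k \cite{AHK}, which builds on \cite{FHHH}. It uses a radial gauge, a dilation group, and exponentially weighted virial identities with inner and outer cut-offs. It first proves super-exponential decay, and then excludes such decay by a second weighted estimate. None of these steps is needed here.
\end{rmk}

\begin{rmk}
Vanishing theorems at positive energy go back to Rellich, Kato \cite{Kato}, Simon \cite{Simon} and Agmon \cite{Agmon}. Magnetic operators with a global vector potential were treated by Ikebe and Uchiyama \cite{IU} and Mochizuki \cite{Mochizuki}. Our functional $F$ in \eqref{eq:F}, and the monotonicity of $rF$, come from this tradition. Kato's method goes on to use a second family of functionals, weighted by large powers of $r$, to show that $F$ is positive somewhere. We observe instead that negativity of $F$ makes $\log N$ convex, and that the quantitative form \eqref{eq:key} of this convexity finishes the proof.

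Logarithmic convexity and the frequency $-N'/N$ are themselves standard tools for lower bounds and unique continuation \cite{AN,GL}, and we do not claim that the vanishing theorem is new. Another short proof of a theorem like Kato's is due to Vakulenko (see \cite[Section 12]{SimonKato}). It requires a short-range potential, whereas ours in general has a Coulomb tail.
\end{rmk}

\subsection{Summary}

Section \ref{sec:dfns} fixes conventions. Section \ref{sec:fundamental} states the two facts from elliptic theory that we quote, and proves an integration by parts formula. We prove Theorem \ref{thm:forms} in Section \ref{sec:forms} and Theorem \ref{thm:ALF} in Section \ref{sec:ALF}. These last two sections are independent of each other, and no result of \cite{ACCL} is used in either.

\section{Definitions}\label{sec:dfns}

Manifolds are connected and oriented, and forms may be complex-valued. The Hodge Laplacian is $\Delta=\dd\dd^*+\dd^*\dd$, which commutes with $\dd$, $\dd^*$ and the Hodge star.

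\begin{dfn}
For a complete Riemannian manifold $(M,g)$ and $\lambda\in\R$, set
\[
\E^k(\lambda)=\{\alpha\in L^2\Omega^k(M,g)\,:\,\Delta\alpha=\lambda\alpha\}.
\]
If $\dim M=4$, let $\E^2_\pm(\lambda)$ consist of those $\beta\in\E^2(\lambda)$ with $*\beta=\pm\beta$, so that $\E^2(\lambda)=\E^2_+(\lambda)\oplus\E^2_-(\lambda)$.
\end{dfn}

In dimension four we also write $\dd_\pm\alpha=\frac12(\dd\alpha\pm*\dd\alpha)$ for a 1-form $\alpha$, and we recall that $\dd^*=-*\dd\,*$ in every degree.

\section{Fundamentals}\label{sec:fundamental}

\subsection{Regularity and unique continuation}

We use two classical facts without proof. The first is elliptic regularity, by which every element of $\E^k(\lambda)$ is smooth. The second is unique continuation.

\begin{thm}[Aronszajn \cite{Aronszajn}]\label{thm:UC}
On a connected smooth Riemannian manifold, a function $f$ which solves $\Delta f=\lambda f$ and vanishes on a non-empty open set is identically zero.
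\end{thm}

\subsection{Integrability}

The next lemma is well known. Its proof is the cut-off argument that goes back to Gaffney \cite{Gaffney}.

\begin{lem}\label{lem:parts}
Let $(M,g)$ be complete and let $\alpha\in\E^k(\lambda)$. Then
\begin{equation}\label{eq:parts}
\norm{\dd\alpha}_{L^2}^2+\norm{\dd^*\alpha}_{L^2}^2=\lambda\norm{\alpha}_{L^2}^2 .
\end{equation}
In particular, $\dd\alpha\in\E^{k+1}(\lambda)$ and $\dd^*\alpha\in\E^{k-1}(\lambda)$.
\end{lem}

\begin{proof}
Let $\rho$ be the distance from a fixed point and put $\chi_j=\max\{0,\min\{1,2-\rho/j\}\}$. These Lipschitz functions increase to $1$, satisfy $|\dd\chi_j|\leq1/j$, and have compact support by completeness. With $Q=\dd+\dd^*$ we have $Q^2=\Delta$, and so
\[
\lambda\norm{\chi_j\alpha}^2=\ip{Q\alpha}{Q(\chi_j^2\alpha)}
=\norm{\chi_jQ\alpha}^2+2\ip{\chi_jQ\alpha}{\dd\chi_j\wedge\alpha-\iota_{\nabla\chi_j}\alpha},
\]
where norms and inner products are in $L^2$. The last term has modulus at most
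\[
\tfrac{2}{j}\norm{\chi_jQ\alpha}\,\norm{\alpha}\leq\tfrac1j\bigl(\norm{\chi_jQ\alpha}^2+\norm{\alpha}^2\bigr).
\]
Hence $\norm{\chi_jQ\alpha}$ is bounded in $j$, and so this term tends to zero. Monotone convergence gives $\norm{Q\alpha}^2=\lambda\norm{\alpha}^2$, which is \eqref{eq:parts}.
\end{proof}

\section{Eigenforms on gravitational instantons}\label{sec:forms}

In this section $(M^4,g)$ is complete and hyperk\"ahler, and $\lambda\neq0$. We orient $M$ so that its three K\"ahler forms $\omega_1,\omega_2,\omega_3$ are self-dual. They then form a parallel orthogonal frame of $\Lambda^2_+T^*M$.

\subsection{Self-dual 2-forms}

\begin{lem}\label{lem:sd}
The map $(f_1,f_2,f_3)\mapsto\sum_if_i\omega_i$ is an isomorphism $\E^0(\lambda)^{\oplus3}\to\E^2_+(\lambda)$.
\end{lem}

\begin{proof}
By the Weitzenb\"ock formula, $\Delta-\nabla^*\nabla$ is a bundle endomorphism. It annihilates the parallel forms $\omega_i$, since both operators do. Thus $\Delta\sum_if_i\omega_i=\sum_i(\Delta f_i)\omega_i$. As the $\omega_i$ are orthogonal and of constant length, $\sum_if_i\omega_i$ is in $L^2$ exactly when each $f_i$ is.
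\end{proof}

\subsection{1-forms and anti-self-dual 2-forms}

\begin{lem}\label{lem:one}
For either choice of sign, the map
\[
T_\pm:\E^1(\lambda)\to\E^0(\lambda)\oplus\E^2_\pm(\lambda),\qquad T_\pm\alpha=(\dd^*\alpha,\dd_\pm\alpha),
\]
is an isomorphism.
\end{lem}

\begin{proof}
Put $S_\pm(f,\beta)=\dd f+2\dd^*\beta$. By Lemma \ref{lem:parts}, $T_\pm$ maps $\E^1(\lambda)$ to $\E^0(\lambda)\oplus\E^2_\pm(\lambda)$, and $S_\pm$ maps in the opposite direction. Since $\dd^*{*\dd\alpha}=0$, we have
\[
S_\pm T_\pm\alpha=\dd\dd^*\alpha+\dd^*\dd\alpha=\lambda\alpha.
\]
If $*\beta=\pm\beta$ then $*\dd\dd^*\beta=\dd^*\dd{*\beta}=\pm\dd^*\dd\beta$, so $2\dd_\pm\dd^*\beta=\Delta\beta$. Therefore
\[
T_\pm S_\pm(f,\beta)=(\Delta f,\Delta\beta)=\lambda(f,\beta).
\]
So $\lambda^{-1}S_\pm$ is the inverse of $T_\pm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
Lemmas \ref{lem:sd} and \ref{lem:one} give $\E^1(\lambda)\cong\E^0(\lambda)^{\oplus4}$. By Lemma \ref{lem:one}, both $\E^2_+(\lambda)$ and $\E^2_-(\lambda)$ are isomorphic to the space of coclosed forms in $\E^1(\lambda)$. Hence $\E^2(\lambda)\cong\E^0(\lambda)^{\oplus6}$. The Hodge star takes care of degrees $3$ and $4$.
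\end{proof}

\section{Functions on ALF gravitational instantons}\label{sec:ALF}

We now prove Theorem \ref{thm:ALF}. The first three subsections contain the reduction used in \cite[Section 6]{ACCL}, which we include with proofs. The convexity argument is in Subsections \ref{ss:convex} and \ref{ss:vanish}.

\subsection{Multi-Taub--NUT}\label{ss:mTN}

Fix $m>0$ and distinct points $x_0,\ldots,x_n\in\R^3$, and set
\[
X=\R^3\setminus\{x_0,\ldots,x_n\},\qquad V(x)=m+\sum_{j=0}^n\frac{1}{2|x-x_j|}.
\]
Let $\pi:M_0\to X$ be a principal circle bundle with a connection form $\eta$ such that $\dd\eta=-\pi^*(*\dd V)$. The multi-Taub--NUT space $(M,g)$ is the completion of $M_0$ in the metric
\[
g=V^{-1}\eta^2+Vg_{\R^3}.
\]
It is a smooth manifold with one extra point over each $x_j$, and the circle acts on it by isometries \cite{GH,Minerbe}. Writing $r=|x|$, all we need to know about $V$ is that
\begin{equation}\label{eq:V}
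V\geq m,\qquad\text{and}\qquad V\to m,\quad r|\dd V|\to0\quad\text{as }r\to\infty.
\end{equation}

\subsection{Fourier decomposition and the reduced equation}

For $s\in\Z$, let $\E^0_s(\lambda)$ be the space of $f\in\E^0(\lambda)$ with $f(e^{\ii t}\cdot p)=e^{\ii st}f(p)$. If $f\in\E^0(\lambda)$ then, since the action is isometric, its Fourier mode
\[
f_s(p)=\frac1{2\pi}\int_0^{2\pi}e^{-\ii st}f(e^{\ii t}\cdot p)\,\dd t
\]
lies in $\E^0_s(\lambda)$. If all of these modes vanish then so does $f$. It is therefore enough to prove that each $\E^0_s(\lambda)$ is zero.

In a local trivialisation of $M_0$ we have $\eta=\dd\psi+A$, where $\psi$ has period $2\pi$, and $f\in\E^0_s(\lambda)$ takes the form $e^{\ii s\psi}u(x)$. The local functions $u$ define a section of an associated Hermitian line bundle $L^s\to X$. This bundle has the unitary connection $\nabla=\dd-\ii sA$, whose curvature is $B=\ii s\,{*\dd V}$. Norms, adjoints and integrals on $X$ are Euclidean.

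\begin{lem}\label{lem:reduce}
The section $u$ corresponding to $f\in\E^0_s(\lambda)$ satisfies $u,\nabla u\in L^2(X)$,
\begin{equation}\label{eq:reduced}
\nabla^*\nabla u=qu,\qquad\text{where}\quad q=V(\lambda-s^2V),
\end{equation}
and
\begin{equation}\label{eq:energy}
\int_X|\nabla u|^2=\int_Xq|u|^2 .
\end{equation}
\end{lem}

\begin{proof}
Locally $\dd f=e^{\ii s\psi}(\nabla u+\ii su\,\eta)$, and the Riemannian measure is $V\,\dd\psi\,\dd x$. Hence
\[
\norm{f}_{L^2}^2=2\pi\int_XV|u|^2,\qquad
\norm{\dd f}_{L^2}^2=2\pi\int_X\bigl(|\nabla u|^2+s^2V^2|u|^2\bigr).
\]
By Lemma \ref{lem:parts}, $\norm{\dd f}_{L^2}^2=\lambda\norm{f}_{L^2}^2<\infty$. This gives \eqref{eq:energy} and, as $V\geq m$, that $u,\nabla u\in L^2(X)$. If $\phi=e^{\ii s\psi}w$ with $w\in C_c^\infty(X;L^s)$, the same computation turns $\ip{\dd f}{\dd\phi}_{L^2}=\lambda\ip{f}{\phi}_{L^2}$ into
\[
\int_X\ip{\nabla u}{\nabla w}=\int_Xq\ip{u}{w},
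\]
which is \eqref{eq:reduced}.
\end{proof}

The role of the energy in \eqref{eq:reduced} is played by the limit $m(\lambda-ms^2)$ of $q$ at infinity.

\subsection{Non-positive energy}

\begin{lem}\label{lem:nonpos}
If $\lambda\leq ms^2$ then $\E^0_s(\lambda)=0$.
\end{lem}

\begin{proof}
Here $q\leq0$ because $V\geq m$, so \eqref{eq:energy} forces $\nabla u=0$. Then $|u|$ is a square-integrable constant on $X$, so $u=0$.
\end{proof}

\subsection{Positive energy: a convexity lemma}\label{ss:convex}

\begin{lem}\label{lem:convex}
Let $R,a>0$ and let $N:[R,\infty)\to[0,\infty)$ be an integrable $C^2$ function which satisfies \eqref{eq:key} for all $r\geq R$. Then $N=0$.
\end{lem}

\begin{proof}
Suppose that $N(r_0)>0$, and let $[r_0,r_1)$ be the largest interval starting at $r_0$ on which $N$ is positive. There $\log N$ is convex by \eqref{eq:key}, so it lies above its tangent lines. With $\mu=-N'/N$ this says that
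\[
N(t)\geq N(r)e^{-\mu(r)(t-r)}\qquad\text{for }r_0\leq r\leq t<r_1.
\]
Thus $N$ cannot reach zero at a finite point, and $r_1=\infty$. Integrating in $t$, and using that $N$ is integrable, we find that $\mu(r)>0$ and $\int_r^\infty N\geq N(r)/\mu(r)$. Now \eqref{eq:key} gives
\[
-\mu'=\frac{NN''-(N')^2}{N^2}\geq\frac{a}{r\mu},
\qquad\text{that is,}\qquad(\mu^2)'\leq-\frac{2a}{r}.
\]
Hence $\mu(r)^2\leq\mu(r_0)^2-2a\log(r/r_0)$, which is impossible for large $r$.
\end{proof}

\subsection{Positive energy: vanishing theorem}\label{ss:vanish}

\begin{thm}\label{thm:vanish}
Let $R>0$ and let $L$ be a Hermitian line bundle over $Y_R=\{x\in\R^3:|x|\geq R\}$, with a unitary connection $\nabla$ of curvature $B$. Let $q$ be a bounded smooth real function on $Y_R$, and suppose that for some constant $c>0$
\begin{equation}\label{eq:hyp}
\partial_r(rq)-r^2|B|^2\geq c\qquad\text{on }Y_R.
\end{equation}
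If a smooth section $u$ of $L$ satisfies $\nabla^*\nabla u=qu$ and $u,\nabla u\in L^2(Y_R)$, then $u=0$.
\end{thm}

\begin{proof}
Identify $Y_R$ with $[R,\infty)\times S^2$. A prime denotes the (covariant) derivative in $r$, and $D$ denotes the covariant derivative along $\{r\}\times S^2$. In this proof $\ip{\cdot}{\cdot}$, $\norm{\cdot}$ and $D^*$ refer to $L^2(\{r\}\times S^2)$, taken with the \emph{unit} round metric for every $r$.

In polar coordinates $\nabla^*\nabla u=-r^{-1}(ru)''+r^{-2}D^*Du$, so $v=ru$ satisfies
\begin{equation}\label{eq:ode}
v''=r^{-2}D^*Dv-qv.
\end{equation}
By the definition of curvature,
\begin{equation}\label{eq:comm}
(Dv)'=D(v')+bv,
\end{equation}
where $b$ is the 1-form $\iota_{\partial_r}B$ on $\{r\}\times S^2$. Its length in the unit round metric is at most $r|B|$. Define
\begin{equation}\label{eq:F}
N(r)=\norm{v}^2,\qquad F(r)=\norm{v'}^2-r^{-2}\norm{Dv}^2+\ip{qv}{v}.
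\end{equation}
Both functions are integrable on $[R,\infty)$. Indeed, $q$ is bounded, $v'=ru'+u$, and
\[
\int_R^\infty\norm{v}^2\,\dd r=\int_{Y_R}|u|^2,\qquad
\int_R^\infty\bigl(\norm{ru'}^2+r^{-2}\norm{Dv}^2\bigr)\,\dd r=\int_{Y_R}|\nabla u|^2 .
\]

\paragraph{Step 1: monotonicity.}
Differentiate $F$ using \eqref{eq:comm}. The terms containing $v'$ add up to
\[
2\re\ip{v''-r^{-2}D^*Dv+qv}{v'},
\]
which is zero by \eqref{eq:ode}. What remains is
\[
F'=2r^{-3}\norm{Dv}^2-2r^{-2}\re\ip{Dv}{bv}+\ip{q'v}{v}.
\]
Completing the square and using \eqref{eq:hyp}, we obtain
\[
(rF)'=\norm{v'}^2+\norm{r^{-1}Dv-bv}^2+\bigl\langle\bigl((rq)'-|b|^2\bigr)v,v\bigr\rangle\geq cN.
\]
As $F$ is integrable, there is a sequence $t_j\to\infty$ with $t_jF(t_j)\to0$. Integrating from $r$ to $t_j$ and passing to the limit gives
\begin{equation}\label{eq:Fneg}
-F(r)\geq\frac cr\int_r^\infty N(t)\,\dd t .
\end{equation}

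\paragraph{Step 2: convexity.}
We have $N'=2\re\ip{v'}{v}$, so $(N')^2\leq4N\norm{v'}^2$. By \eqref{eq:ode},
\[
N''=2\norm{v'}^2+2r^{-2}\norm{Dv}^2-2\ip{qv}{v}=4\norm{v'}^2-2F.
\]
Therefore $NN''-(N')^2\geq-2FN$. With \eqref{eq:Fneg}, this is \eqref{eq:key} for $a=2c$. By Lemma \ref{lem:convex}, $N=0$.
\end{proof}

\begin{rmk}
No trivialisation of $L$ was chosen, so its degree on the sphere at infinity is irrelevant. The connection enters the estimate only through the term $b$ in \eqref{eq:comm}.
\end{rmk}

\subsection{Non-existence}

\begin{proof}[Proof of Theorem \ref{thm:ALF}]
Let $f\in\E^0_s(\lambda)$, and let $u$ and $q$ be as in Lemma \ref{lem:reduce}. By Lemma \ref{lem:nonpos} we may assume that $\lambda>ms^2$. By \eqref{eq:V}, $q$ is bounded near infinity and
\[
\partial_r(rq)-r^2|B|^2=q+(\lambda-2s^2V)\,r\partial_rV-s^2r^2|\dd V|^2\longrightarrow m(\lambda-ms^2)>0
\]
uniformly as $r\to\infty$. So Theorem \ref{thm:vanish} applies on $Y_R\subset X$ for large $R$, and shows that $f$ vanishes on $\pi^{-1}(Y_R)$. By Theorem \ref{thm:UC}, $f=0$. Hence $\E^0_s(\lambda)=0$ for all $s\in\Z$, and so $\E^0(\lambda)=0$.
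\end{proof}

\begin{thebibliography}{99}

\bibitem{ACCL}
B.~S.~Acharya, L.~M.~Cabrera, S.~Corbo and J.~D.~Lotay, \emph{Eigenforms and special holonomy}, arXiv:2608.09878 (2026).

\bibitem{Agmon}
S.~Agmon, \emph{Lower bounds for solutions of Schr\"odinger equations}, J. Analyse Math. \textbf{23} (1970), 1--25.

\bibitem{AN}
S.~Agmon and L.~Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. \textbf{20} (1967), 207--229.

\bibitem{Aronszajn}
N.~Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. (9) \textbf{36} (1957), 235--249.

\bibitem{AHK}
S.~Avramska-Lukarska, D.~Hundertmark and H.~Kova\v{r}\'{\i}k, \emph{Absence of positive eigenvalues of magnetic Schr\"odinger operators}, arXiv:2003.07294.

\bibitem{FHHH}
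R.~Froese, I.~Herbst, M.~Hoffmann-Ostenhof and T.~Hoffmann-Ostenhof, \emph{On the absence of positive eigenvalues for one-body Schr\"odinger operators}, J. Analyse Math. \textbf{41} (1982), 272--284.

\bibitem{Gaffney}
M.~P.~Gaffney, \emph{A special Stokes's theorem for complete Riemannian manifolds}, Ann. of Math. (2) \textbf{60} (1954), 140--145.

\bibitem{GL}
N.~Garofalo and F.-H.~Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J. \textbf{35} (1986), 245--268.

\bibitem{GH}
G.~W.~Gibbons and S.~W.~Hawking, \emph{Gravitational multi-instantons}, Phys. Lett. B \textbf{78} (1978), 430--432.

\bibitem{HP}
S.~W.~Hawking and C.~N.~Pope, \emph{Symmetry breaking by instantons in supergravity}, Nuclear Phys. B \textbf{146} (1978), 381--392.

\bibitem{IU}
T.~Ikebe and J.~Uchiyama, \emph{On the asymptotic behavior of eigenfunctions of second-order elliptic operators}, J. Math. Kyoto Univ. \textbf{11} (1971), 425--448.

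\bibitem{JS}
R.~Jante and B.~J.~Schroers, \emph{Taub--NUT dynamics with a magnetic field}, arXiv:1507.08165.

\bibitem{Kato}
T.~Kato, \emph{Growth properties of solutions of the reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math. \textbf{12} (1959), 403--425.

\bibitem{Minerbe}
V.~Minerbe, \emph{Rigidity for multi-Taub-NUT metrics}, J. Reine Angew. Math. \textbf{656} (2011), 47--58.

\bibitem{Mochizuki}
K.~Mochizuki, \emph{Growth properties of solutions of second order elliptic differential equations}, J. Math. Kyoto Univ. \textbf{16} (1976), 351--373.

\bibitem{Simon}
B.~Simon, \emph{On positive eigenvalues of one-body Schr\"odinger operators}, Comm. Pure Appl. Math. \textbf{22} (1969), 531--538.

\bibitem{SimonKato}
B.~Simon, \emph{Tosio Kato's work on non-relativistic quantum mechanics}, arXiv:1711.00528.

\end{thebibliography}

\end{document}
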